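# A short proof that colorful polytopes are polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araujo-Pardo, Hubard, Oliveros and Schulte proved that every connected, properly $r$-edge-colored, $r$-regular graph is the 1-skeleton of a simple abstract $r$-polytope, its colorful polytope. We give a short proof that quotes no other result. It rests on one observation: the two lowest layers above the bottom of any section form a connected graph, which is either a face of the given graph or a complete graph. That they form a graph is the diamond condition. That the graph is connected gives strong flag-connectedness. We also shorten the determination of the automorphism group.

## 1. The theorem

An *abstract polytope of rank $r$* is a poset, whose elements are called *faces*, with a strictly monotone rank function onto $\{-1,0,\dots,r\}$ and the following properties. A *flag* is a maximal chain, and two flags are *adjacent* if they differ in exactly one face.

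* **(P1)** There are a least and a greatest face, and every flag has $r+2$ faces.
* **(P2)** *Diamond condition.* If $A<B$ and their ranks differ by 2, then exactly two faces lie strictly between them.
* **(P3)** *Strong flag-connectedness.* Any two flags $\Phi,\Psi$ are joined by a sequence of successively adjacent flags, all containing $\Phi\cap\Psi$.

A *section* is an interval $[A,B]$. A *facet* is a face of rank $r-1$, identified with the section below it. The *1-skeleton* consists of the faces of ranks 0 and 1. The polytope is *simple* if the section above each face of rank 0 is a Boolean lattice, that is, the face lattice of a simplex.

Let $R$ be a set of $r$ colors. Let $G$ be a nonempty connected loopless graph whose edges are colored from $R$, with exactly one edge of each color at each vertex. For $C\subseteq R$ and a vertex $v$, delete all edges whose color is not in $C$, and let $G(C,v)$ be the component containing $v$. Define
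$$
\mathcal P_G=\{\varnothing\}\cup\{G(C,v): C\subseteq R,\ v\in V(G)\},
$$
ordered by inclusion of subgraphs. The graph $G(C,v)$ is regular of degree $|C|$, and we call this degree its rank. The empty graph $\varnothing$ has rank $-1$.

**Theorem 1** ([1, Theorem 3.1]). *$\mathcal P_G$ is a simple abstract polytope of rank $r$ with 1-skeleton $G$. Its facets are exactly the rank $r-1$ polytopes $\mathcal P_H$, where $H$ runs over the components of the graphs obtained from $G$ by deleting one color class.*

In [1] the graph is assumed to be finite and without multiple edges. Neither assumption is used here. The faces are written in [1] as pairs $(C,v)$; the remark at the end of Section 3 checks that the poset is the same.

## 2. Previous proofs and what is new

**The published proof.** The proof in [1] follows the earlier proof for graphicahedra [2, Section 4]. It parametrizes flags by a vertex and a maximal chain of color sets, and verifies (P2) in these coordinates. Most of the work goes into (P3), which is [1, Lemma 3.1]. Given two flags, one takes a path in their least common nonempty face and inducts on its length, constructing three auxiliary flags at each step. The strong flag-connectedness of the simplex is taken as known. It is used in the base case and twice in the inductive step.

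**Routes through general criteria.** Another proof can be assembled from the literature. The dual poset is classical in crystallization theory, and Murai [6, Section 4] observes that it is a simplicial poset and a normal pseudomanifold. This gives (P1), (P2), and the connectedness of the open interval $(A,B)$ whenever the ranks of $A<B$ differ by at least 3. One then obtains (P3) by quoting the equivalence of strong connectedness and strong flag-connectedness [5, Proposition 2A1]. All the work on flags is inside that proposition, which turns zigzags of faces of arbitrary ranks into sequences of flags. There is also a general polytopality criterion for maniplexes [4], whose use requires first constructing the flag graph and checking an intersection property.

**What is new.** The contribution is a simpler proof, in which (P2) and (P3) both come from the single observation in Step 2 below.

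* Compared with [1], there are no coordinates on flags, no least common face, and no induction along a path. The flag-connectedness of simplices is neither assumed nor proved separately.
* Compared with the assembled proof, there is no intermediate connectivity notion for posets and no equivalence theorem. Only two consecutive ranks are examined, and each edge of the resulting graph directly supplies one adjacency of flags. The diamond condition needs no verification of its own.

Treating faces as subgraphs is standard, and Step 1 is known [1, 6]. The induction in Step 3 follows the familiar pattern of the Jordan–Hölder argument. It is related to [5, Proposition 2A1] and [3, Lemma 11], and I claim no novelty for that pattern. None of these results is used below.

## 3. Proof of Theorem 1

### Step 1. The faces containing a vertex form a Boolean lattice

Fix a vertex $v$. A component is the component of each of its vertices, so the faces containing $v$ are the graphs $G(C,v)$ with $C\subseteq R$. The edges of $G(C,v)$ at $v$ have exactly the colors in $C$. Hence
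$$
G(C,v)\subseteq G(D,v)\iff C\subseteq D. \tag{1}
$$

In particular, rank is strictly monotone. The least face is $\varnothing$, and the greatest is $G=G(R,v)$. The nonempty faces of a flag share a vertex, so by (1) they correspond to a maximal chain of subsets of $R$. Thus every flag has $r+2$ faces, which proves (P1).

Each color class is a perfect matching, so the faces of ranks 0 and 1 are the vertices and edges of $G$.

### Step 2. Every section begins with a connected graph

Let $A<B$ be faces, where $A$ has rank $j$ and $B$ has rank at least $j+2$. In $[A,B]$, call the faces of rank $j+1$ *points* and those of rank $j+2$ *lines*.

**Observation.** *With incidence given by inclusion, the points and lines are the vertices and edges of a connected loopless graph.*

If $A=\varnothing$, this graph is $B$ itself. Otherwise write $A=G(C,v)$ and $B=G(D,v)$. By (1), the points and lines correspond to the one-element and two-element subsets of $D\setminus C$, so they form the complete graph on $D\setminus C$. This proves the observation.

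If $B$ has rank $j+2$, it is itself a line, so it contains exactly two points. This is (P2).

### Step 3. Strong flag-connectedness

For a chain $K$ containing $\varnothing$ and $G$, let $\mathcal F(K)$ be the set of flags containing $K$. We show that $\mathcal F(K)$ is connected under adjacency, by downward induction on $|K|\le r+2$. Taking $K=\Phi\cap\Psi$ then gives (P3).

If $K$ is a flag, there is nothing to prove. Otherwise $K$ has consecutive members $A<B$ whose ranks differ by at least 2. Every flag containing $K$ contains a point of $[A,B]$, so
$$
\mathcal F(K)=\bigcup_{X\text{ a point of }[A,B]}\mathcal F(K\cup\{X\}),
$$
and each piece of this union is connected by induction.

Suppose a line $L$ joins the points $X$ and $Y$. Extend the chain $K\cup\{X,L\}$ to a flag. Since $A<Y<L$, replacing $X$ by $Y$ gives an adjacent flag, which still contains $K$. So the pieces for $X$ and $Y$ are joined by an adjacency. The graph of points and lines is connected, and therefore so is $\mathcal F(K)$.

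### Conclusion

Thus $\mathcal P_G$ is an abstract polytope of rank $r$. By Step 1 it is simple and has 1-skeleton $G$.

A face $H=G(D,w)$ is connected and contains, at each of its vertices, the edge of every color in $D$. The nonempty faces below it are therefore the graphs $G(C,v)=H(C,v)$ with $v\in V(H)$ and $C\subseteq D$. Hence $[\varnothing,H]=\mathcal P_H$. Taking $|D|=r-1$ gives the statement about facets. ∎

**Remark (the definition in [1]).** There the nonempty faces are pairs $(C,v)$, and $(C,v)\le(D,w)$ means that $C\subseteq D$ and that $v$ is joined to $w$ by a path with colors in $D$. Pairs related in both directions are identified. The path condition says that $v$ lies in $G(D,w)$, so by (1) this relation is exactly $G(C,v)\subseteq G(D,w)$.

The order is also paraphrased in [1] as inclusion of vertex sets, which should not be taken literally. For $K_4$, whose colorful polytope is the hemicube, all three faces of rank 2 have the same vertex set. Inclusion of subgraphs avoids this ambiguity.

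## 4. The automorphism group

The other general theorem of [1] also has a short proof. An automorphism of $G$, acting on vertices and edges, is *color respecting* if it permutes the color classes. The proof in [1] cuts a path between two edges of the same color into pieces and follows each piece inside a facet. It is enough to compare the two ends of one edge.

**Theorem 2** ([1, Theorem 4.1]). *Restriction to the 1-skeleton is an isomorphism from the automorphism group of $\mathcal P_G$ onto the group of color respecting automorphisms of $G$.*

*Proof.* A color respecting automorphism $\gamma$, with color permutation $\pi$, maps $G(C,v)$ onto $G(\pi(C),\gamma(v))$. So it extends to an automorphism of $\mathcal P_G$.

Conversely, an automorphism $\alpha$ of $\mathcal P_G$ preserves rank, so it restricts to an automorphism $\gamma$ of $G$. Each face $F$ is the union of the vertices and edges below it, so $\alpha(F)=\gamma(F)$. Thus $\gamma$ determines $\alpha$, and it remains to show that $\gamma$ is color respecting.

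For each vertex $v$, let $\pi_v$ be the permutation of $R$ such that $\gamma$ sends the edge of color $c$ at $v$ to an edge of color $\pi_v(c)$. The face $\gamma(G(C,v))$ then has color set $\pi_v(C)$, as one sees at its vertex $\gamma(v)$.

Let $v$ and $w$ be joined by an edge of color $a$. Whenever $a\in C$, we have $G(C,v)=G(C,w)$, and hence $\pi_v(C)=\pi_w(C)$. Taking $C=\{a\}$, and then $C=\{a,b\}$ for each $b\ne a$, gives $\pi_v=\pi_w$. Since $G$ is connected, $\pi_v$ does not depend on $v$. Hence $\gamma$ is color respecting. ∎
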